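\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Si}{\Sigma}
\newcommand{\oB}{\overline{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} \textit{#2}\par\smallskip}
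\newcommand{\claim}[2]{\par\medskip\textit{Claim #1: #2}\par\smallskip\textit{Proof of Claim #1:} }

\begin{document}

\title[Existence of free boundary minimal hypersurfaces]{A Short Proof of the Li--Zhou Existence Theorem for Free Boundary Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou \cite{LZ} proved that every compact Riemannian manifold with boundary, of dimension between three and seven, contains a smooth embedded minimal hypersurface with free boundary. Their proof extends the Almgren--Pitts theory to relative cycles. We give a short proof based on the connected components of the sublevel sets of relative perimeter. The direct method produces either a set that minimizes perimeter in all small balls, or stable hypersurfaces in the complements of balls shrinking to a point. No tightening, interpolation, combinatorial argument or gluing of replacements is needed. The proof also applies to closed manifolds.
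\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

In the free boundary problem one looks for a minimal surface whose boundary may slide along a given support. The subject was developed by Courant \cite[Chapter VI]{Courant}. When the topology of the support prevents collapse, a solution can be found by minimizing area. Otherwise one has to look for saddle points. Struwe \cite{Struwe} and Fraser \cite{Fraser} found them among parametrized disks, which may intersect themselves or cross the support. Gr\"uter and Jost \cite{GJdisk} found embedded disks in convex bodies of $\R^3$. The general problem goes back to Almgren \cite{Almgren}, and in codimension one it reads as follows.

\begin{question}
\label{Q}
Does every compact Riemannian manifold $M$ with boundary contain a smooth embedded minimal hypersurface with free boundary on $\partial M$?
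\end{question}

For closed manifolds the corresponding theorem is due to Almgren, Pitts \cite{Pitts} and Schoen--Simon \cite{SS}. De Lellis and Tasnady \cite{DT} shortened its proof, and Guaraco \cite{Guaraco} gave another through the Allen--Cahn equation. For manifolds with boundary, Li \cite{Li} studied dimension three, and De Lellis and Ramic \cite{DR} settled the case of convex boundary. Without convexity, the interior of a solution may touch $\partial M$. Li and Zhou overcame this difficulty and answered Question \ref{Q}.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]
\label{T:main}
Let $M^{n+1}$ be a smooth compact Riemannian manifold with boundary, where $2\le n\le 6$. Then $M$ contains a nonempty compact hypersurface $\Si$, whose boundary $\partial\Si$ is contained in $\partial M$ and may be empty, with the following properties:
\begin{itemize}
\item[(i)] $\Si$ is smooth and embedded, up to and including $\partial \Si$;
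\item[(ii)] the mean curvature of $\Si$ vanishes everywhere, including at interior points of $\Si$ that lie on $\partial M$;
\item[(iii)] $\Si$ is orthogonal to $\partial M$ at every point of $\partial\Si$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{T:main}. The proof in \cite{LZ} builds on the interior theory of \cite{Pitts,SS} and has five main parts:
\begin{itemize}
\item[(1)] isoperimetric, discretization and interpolation theorems for relative cycles;
\item[(2)] a tightening process, which yields stationary varifolds;
\item[(3)] a combinatorial argument, which yields almost minimizing varifolds;
\item[(4)] the construction of replacements, the rectifiability of the min-max varifold, and the gluing of successive replacements;
\item[(5)] compactness and removal of a point singularity for smooth stable hypersurfaces.
\end{itemize}
The later proofs known to us, such as those contained in \cite{SWZ} and in the extension to all dimensions by Bellettini, Li, Parise and Sarnataro \cite{BLPS}, follow the same scheme. In the Allen--Cahn approach, boundary regularity is still being developed \cite{LPS}.

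We replace (1)--(4), together with their interior counterparts, by the elementary argument of Section \ref{S:minmax}. We keep (5) and include its proof. Beyond textbook facts on sets of finite perimeter and elliptic equations, we quote only the regularity of perimeter minimizers, the flatness of stable minimal hypersurfaces and cones in $\R^{n+1}$, and Allard's theorem with its free boundary version. These are Theorems \ref{T:minimizers}--\ref{T:Allard} below. All three are also inputs to \cite{LZ}. No result of \cite{LZ}, or of any other min-max theory, is used.

\begin{remark}
\leavevmode
\begin{itemize}
\item[(a)] The proof allows $\partial M=\emptyset$, so it also gives the existence theorem of Almgren, Pitts and Schoen--Simon for $2\le n\le 6$.
\item[(b)] The area of $\Si$ is at most $\sup_s P(E_s)$ for every $L^1$-continuous path of sets $E_s$ from $\emptyset$ to $M$. Here $P$ is the relative perimeter.
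\item[(c)] The theory in \cite{LZ} gives more than Theorem \ref{T:main}. It realizes the width as an area counted with multiplicity, and it handles families with several parameters, as needed to find infinitely many solutions. We do not reprove these further results.
\end{itemize}
\end{remark}

\subsection{Main ideas of the proof}

The sublevel sets $\{P\le c\}$ are compact in $L^1$. Let $w$ be the least level at which $\emptyset$ and $M$ lie in the same connected component. If some nontrivial set minimizes perimeter in all small balls, its boundary is the required hypersurface, so suppose there is no such set. Then for $c<w$ the sublevel set has exactly two components, since any further splitting would give a nontrivial local minimum. Every set of perimeter less than $w$ thus has a sign: negative on the side of $\emptyset$, positive on the side of $M$.

We now ask whether the sign can be changed by modifying a set inside an arbitrarily small ball. If not, take a set $E$ which is a limit both of negative and of positive sets. A local improvement of $E$ could be pasted into both sequences without changing their signs, and the improved set would have both signs. So $E$ minimizes perimeter in small balls. The same pasting shows that $E$ is nontrivial, which contradicts our assumption.

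Hence there is a point $p$ such that, for every small $r$, some two sets of opposite sign agree outside $B_r(p)$. We minimize perimeter over such \emph{pairs}. The two components are a positive distance apart, so small variations outside $B_r(p)$ are unconstrained. The common boundary of a minimizing pair is therefore smooth and stable there. It remains to let $r\to0$ and remove the singularity at $p$.

The variational argument treats interior and boundary points alike. Every hypersurface it produces is a local minimizer or a smooth limit of local minimizers. In particular we never meet the spurious stationary varifolds, such as $\partial M$ itself, that have to be excluded in \cite{LZ}.

Several ingredients have earlier sources. Connected sets are used in place of paths in Courant's treatment of unstable minimal surfaces \cite[Chapter VI]{Courant}. Mountain pass algorithms based on the components of a sublevel set appear in Barutello--Terracini \cite{BT} and in Lewis--Pang \cite{LP}, who minimize the distance between two components. Pasting along a well chosen sphere is a standard device, and obtaining stable hypersurfaces by constrained minimization is an idea of Pitts \cite[3.10--3.11]{Pitts}. The closest result to our alternative is due to Chodosh, Liokumovich and Spolaor \cite{CLS}. Starting from Almgren--Pitts regularity, they find a min-max hypersurface that has a one-sided minimizing property near all points but at most one. The curvature estimate in Appendix \ref{A:compactness} follows the blow-up and reflection argument of Guang, Li and Zhou \cite{GLZ}. Section \ref{S:regularity} follows the outline of \cite[7.12]{Pitts} and of the last step of the regularity proof in \cite{LZ}. To our knowledge the new points are the alternative described above and the minimization over pairs.

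\medskip
\noindent\textbf{Organization of the paper.} Section \ref{S:prelim} fixes notation and states the classical results we use. Section \ref{S:minmax} contains the variational argument. In Section \ref{S:regularity} we remove the point singularity and prove Theorem \ref{T:main}. The two appendices prove the monotonicity formula and the compactness theorem.

\section{Definitions and preliminary results}
\label{S:prelim}

In this section we fix coordinates, recall some facts on sets of finite perimeter, and state what we need about free boundary minimal hypersurfaces. Throughout, $2\le n\le6$. We may assume that $M$ is connected, and we regard it as a domain in a closed Riemannian manifold $\tM$ of the same dimension.

\subsection{Coordinates}

The letter $H$ stands for either $\R^{n+1}$ or the half-space $\{t\ge0\}$, with coordinates $x=(x_1,\dots,x_n,t)$. Open subsets of $M$ or $H$ are always meant in the relative topology. A metric on an open subset of $H$ is \emph{adapted} if $\partial_t$ is normal to $\partial H$ along $\partial H$. This is no condition when $H=\R^{n+1}$.

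At $p\in M$ we use normal coordinates if $p\notin\partial M$, and Fermi coordinates if $p\in\partial M$. They identify a neighborhood of $p$ with a neighborhood of $0$ in $H$, on which the metric $g$ is adapted and $g_{ij}(0)=\delta_{ij}$. In these coordinates we put
\[ B_r(p)=\{x\in H:|x|<r\},\qquad S_r(p)=\{x\in H:|x|=r\}. \]
Radii are always so small that the chart contains $B_{2r}(p)$. We write $\omega_n$ for the volume of the unit ball of $\R^n$.

\subsection{Sets of finite perimeter}

Measurable subsets of $M$ are identified if they differ by a null set. Let $\C$ be the space of sets of finite perimeter in $M\setminus\partial M$, with the distance $\Vol(E\sd F)$. For $E\in\C$, let $\mu_E=|D1_E|$ be its perimeter measure in $M\setminus\partial M$. We regard $\mu_E$ as a measure on $M$ which gives no mass to $\partial M$, and set
\[ P(E)=\mu_E(M),\qquad \C_c=\{E\in\C:P(E)\le c\}. \]
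The following facts are standard; see \cite[Chapters 12 and 16]{Maggi}.
\begin{itemize}
\item[(P1)] Each $\C_c$ is compact. If $E_k\to E$ and $\mu_{E_k}$ converges weakly to a measure $\mu$ on $M$, then $\mu_E\le\mu$.
\item[(P2)] We have $\mu_{M\setminus E}=\mu_E$. If $E$ and $F$ agree on an open set, so do $\mu_E$ and $\mu_F$. If $\mu_E$ vanishes on a connected open set, then $1_E$ is constant there. In particular $\C_0=\{\emptyset,M\}$.
\item[(P3)] Given $F,G\in\C$ and $p\in M$, for almost every $\rho$ the ball $B=B_\rho(p)$ satisfies
\[ P\big((F\cap B)\cup(G\setminus B)\big)\le\mu_F(B)+\mu_G(M\setminus B)+\mH^n\big(S_\rho(p)\cap(F\sd G)\big). \]
\end{itemize}

\begin{definition}
A set $E\in\C$ is \emph{locally minimizing} in an open set $U\subset M$ if every $p\in U$ is the center of a ball $B_r(p)\subset U$ such that $P(E)\le P(F)$ for all $F\in\C$ which agree with $E$ outside $B_r(p)$.
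\end{definition}

Small balls have small volume. Hence a local minimum of the function $P$ on the metric space $\C$ is locally minimizing in $M$.

\subsection{Free boundary minimal hypersurfaces and stability}

\begin{definition}
Let $U\subset M$ be open. A \emph{free boundary minimal hypersurface in $U$} is a closed subset $\Si$ of $U$ which is a smooth embedded hypersurface with zero mean curvature, such that $\partial\Si\subset\partial M$ and $\Si$ is orthogonal to $\partial M$ along $\partial\Si$. It is \emph{stable} if
\begin{equation}
\label{E:stable}
\int_\Si\big(|A|^2+\Ric(\nu,\nu)\big)f^2+\int_{\partial\Si}h(\nu,\nu)f^2\le\int_\Si|\nabla^\Si f|^2
\quad\text{for all }f\in C_c^\infty(\Si).
\end{equation}
Here $\nu$ is a local unit normal, $A$ is the second fundamental form of $\Si$, and $h$ is that of $\partial M$, positive for a convex boundary. The function $f$ need not vanish on $\partial\Si$. The same terms apply to open subsets of $H$ with a given metric.
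\end{definition}

Interior points of $\Si$ are allowed to lie on $\partial M$, and $\Si$ is tangent to $\partial M$ at such points. Theorem \ref{T:main} says exactly that there is a nonempty free boundary minimal hypersurface in $M$.

We quote the next three theorems without proof.

\begin{theorem}[Regularity of minimizers]
\label{T:minimizers}
If $E$ is locally minimizing in $U$, then $\Si=U\cap\spt\mu_E$ is a two-sided free boundary minimal hypersurface in $U$. Moreover $\Si\cap\partial M=\partial\Si$, and $\mu_E$ coincides in $U$ with the area measure of $\Si$.
\end{theorem}

For the interior statement see \cite[\S37]{Simon}. The boundary statement is due to Gr\"uter \cite{Gruter}. Its Riemannian form is the right angle case of \cite[Theorem 1.1]{CEL}, which rests on \cite{DM}.

\begin{theorem}[Flatness]
\label{T:flat}
Let $S$ be a nonempty connected stable embedded minimal hypersurface without boundary in Euclidean $\R^{n+1}$. Then $\overline S$ is a hyperplane in each of the following cases:
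\begin{itemize}
\item[(a)] $S$ is closed in $\R^{n+1}$ and $\sup_{\rho>0}\rho^{-n}\mH^n(S\cap B_\rho(0))<\infty$;
\item[(b)] $S$ is a closed subset of $\R^{n+1}\setminus\{0\}$ and is invariant under dilations.
\end{itemize}
\end{theorem}

Case (a) is due to Schoen--Simon--Yau \cite{SSY} and Schoen--Simon \cite{SS}, and case (b) to Simons \cite{Simons}. In both cases $S$ is two-sided, because it is closed in a simply connected open set.

\begin{theorem}[Allard \cite{Allard}; Gr\"uter--Jost {\cite[Theorem 4.13]{GJ}}]
\label{T:Allard}
Let $S\subset\R^N$ be an $n$-rectifiable set of finite measure, with density $\theta$ at a point $p$. Let $Z$ be a bounded measurable vector field on $S$. For $C^1$ vector fields $X$ supported in a fixed neighborhood of $p$, consider the identity
\begin{equation}
\label{E:first}
\int_S\Div_SX\,d\mH^n=\int_S Z\cdot X\,d\mH^n.
\end{equation}
\begin{itemize}
\item[(a)] If $\theta=1$ and \eqref{E:first} holds for all $X$, then near $p$ the support of $\mH^n\llcorner S$ is a $C^{1,\alpha}$ submanifold without boundary, for some $\alpha>0$.
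\item[(b)] Let $\Gamma\subset\R^N$ be a smooth hypersurface through $p$, such that near $p$ the set $S$ lies on one side of $\Gamma$ and meets $\Gamma$ in an $\mH^n$-null set. If $\theta=1/2$ and \eqref{E:first} holds for all $X$ tangent to $\Gamma$, then near $p$ the support of $\mH^n\llcorner S$ is a $C^{1,\alpha}$ submanifold with boundary on $\Gamma$, orthogonal to $\Gamma$ at $p$.
\end{itemize}
\end{theorem}

Theorem \ref{T:flat} extends to the half-space by reflection.

\begin{lemma}[Reflection]
\label{L:reflection}
Give $H$ the Euclidean metric. Let $S$ be a nonempty connected stable free boundary minimal hypersurface, either in $H$ with the area growth of Theorem \ref{T:flat}(a), or in $H\setminus\{0\}$ and invariant under dilations. Then $\overline S$ is a hyperplane, or a half-hyperplane orthogonal to $\partial H$.
\end{lemma}

\begin{proof}
If $\partial S=\emptyset$, then Theorem \ref{T:flat} applies to $S$ itself. Otherwise $t$ is a nonconstant nonnegative harmonic function on $S$, so it is positive on $S\setminus\partial S$. The union of $S$ and its mirror image in $\partial H$ is then an embedded minimal hypersurface without boundary. It is $C^2$ and hence smooth. It is stable, as one sees by adding the inequalities \eqref{E:stable} for its two halves. Now apply Theorem \ref{T:flat} to this union.
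\end{proof}

The last two results of this section are known; compare \cite{GLZ} and \cite[\S2]{LZ}. We prove them in the appendices in the form needed here.

\begin{lemma}[Monotonicity formula]
\label{L:mono}
Let $g$ be a metric on an open set $U\subset H$, let $a\in U$, and put $r(x)=|x-a|_{g(a)}$ for $x\in H$. Suppose that $\{r\le R\}\subset U$, and that either $a\in\partial H$ or $\{r<R\}$ misses $\partial H$. Let $\Si$ be a free boundary minimal hypersurface in $U\setminus\{a\}$ for which $m(\rho)=\mH^n(\Si\cap\{r<\rho\})$ is finite when $\rho=R$. Then for $0<\sigma<\rho\le R$,
\[ e^{\Lambda\sigma}\frac{m(\sigma)}{\sigma^n}+\int_{\Si\cap\{\sigma\le r<\rho\}}\frac{|\nabla^\perp r|^2}{r^n}\le e^{\Lambda\rho}\frac{m(\rho)}{\rho^n}. \]
Here $\nabla^\perp r$ is the part of $\nabla r$ normal to $\Si$, and $\Lambda$ depends only on $n$ and on $C^1$ bounds for $g$ and $g^{-1}$.
\end{lemma}

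We say that $\Si_j$ \emph{converges smoothly} to $\Si$ in $U$ if each point of $U$ has a neighborhood in which, for large $j$, $\Si_j$ consists of a fixed finite number of disjoint graphs, each converging to $\Si$ in $C^\infty$. The graphs are over disks at interior points of $\Si$ and over half-disks at points of $\partial\Si$. Their number is the \emph{multiplicity}. It is zero off $\Si$, and it is a positive constant on each component of $\Si$.

\begin{theorem}[Compactness]
\label{T:compact}
Let $U\subset H$ be the union of an increasing sequence of open sets $U_j$. Let $g_j$ be adapted metrics on $U_j$ converging in $C^\infty_{loc}(U)$ to a metric $g$. Let $\Si_j$ be stable free boundary minimal hypersurfaces in $(U_j,g_j)$, with $\limsup_j\mH^n(\Si_j\cap K)<\infty$ for every compact $K\subset U$. Then a subsequence converges smoothly to a stable free boundary minimal hypersurface in $(U,g)$, which may be empty. The same holds for open subsets of $M$ with its fixed metric.
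\end{theorem}

\section{The min-max construction}
\label{S:minmax}

In this section we prove the following alternative. We first describe the components of the sublevel sets of $P$. We then find a point near which a set can be moved from one component to the other, and finally we minimize perimeter away from that point.

\begin{definition}[Connecting level]
Let $w$ be the infimum of all $c\ge0$ such that $\emptyset$ and $M$ lie in the same connected component of $\C_c$.
\end{definition}

\begin{theorem}[Min-max alternative]
\label{T:alternative}
We have $0<w<\infty$, and at least one of the following holds.
\begin{itemize}
\item[(I)] Some $E\in\C$ with $0<P(E)\le w$ is locally minimizing in $M$.
\item[(II)] There are $p\in M$ and $r_0>0$ such that, for every $r\in(0,r_0)$, there is a stable free boundary minimal hypersurface $\Si_r$ in $M\setminus\oB_r(p)$ which has area less than $w$ and meets $M\setminus B_{r_0}(p)$.
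\end{itemize}
\end{theorem}

\subsection{Components of sublevel sets}

\begin{lemma}
\label{L:level}
We have $0<w<\infty$, and some connected set $\K\subset\C_w$ contains both $\emptyset$ and $M$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many balls $B_{r_i}(p_i)$. The sets $\bigcup_iB_{sr_i}(p_i)$, $0\le s\le1$, form a path from $\emptyset$ to $M$ with bounded perimeter, so $w<\infty$. For $c>w$, let $\K_c$ be the component of $\C_c$ containing $\emptyset$ and $M$. These sets are compact, connected and nested. Hence $\K=\bigcap_{c>w}\K_c$ is connected, and it lies in $\C_w$. Since $\C_0$ consists of two points, $w>0$.
\end{proof}

\emph{For the rest of this section we assume that \textup{(I)} fails.} In particular,
\begin{equation}
\label{E:nomin}
\text{the only local minima of $P$ that lie in $\C_w$ are $\emptyset$ and $M$.}
\end{equation}

\begin{lemma}[Two components]
\label{L:two}
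For $0\le c<w$, the space $\C_c$ has exactly two components, $\C_c^-\ni\emptyset$ and $\C_c^+\ni M$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be a nonempty open and closed subset of $\C_c$. By (P1), $P$ attains its minimum over $\mathcal Y$ at some $E$. A set close to $E$ either lies in $\mathcal Y$ or has perimeter greater than $c$. So $E$ is a local minimum of $P$, and $\mathcal Y$ contains $\emptyset$ or $M$ by \eqref{E:nomin}.

It follows that $\C_c$ cannot be split into three nonempty open and closed subsets. It can be split into two, because $c<w$. These two are therefore connected, and each contains exactly one of $\emptyset$ and $M$.
\end{proof}

The sets $\C_c^\pm$ are compact and increase with $c$. Hence $\{P<w\}$ is the disjoint union of
\[ \C^-=\bigcup_{c<w}\C_c^-\qquad\text{and}\qquad\C^+=\bigcup_{c<w}\C_c^+, \]
and $\C^\pm\cap\C_c=\C_c^\pm$. We call the elements of $\C^-$ \emph{negative} and those of $\C^+$ \emph{positive}. Since each $\C_c^\pm$ is closed,
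\begin{equation}
\label{E:closed}
E_k\in\C^\pm,\quad E_k\to E,\quad\limsup_kP(E_k)<w\qquad\Longrightarrow\qquad E\in\C^\pm.
\end{equation}

\begin{lemma}
\label{L:meet}
The closures of $\C^-$ and $\C^+$ intersect.
\end{lemma}

\begin{proof}
An element of $\K$ outside both closures would have perimeter $w$ and a neighborhood on which $P\ge w$. This contradicts \eqref{E:nomin}. So the two closures cover the connected set $\K$, and each of them meets $\K$.
\end{proof}

\subsection{Existence of a switch point}

\begin{definition}[Switch point]
A point $p\in M$ is a \emph{switch point} if, for every small $r>0$, there are a negative set and a positive set which agree outside $B_r(p)$.
\end{definition}

\begin{proposition}
\label{P:switch}
There is a switch point.
\end{proposition}

\begin{proof}
Suppose not. Then every $p\in M$ has a radius $r_p>0$ such that two sets of perimeter less than $w$ have the same sign whenever they agree outside $B_{2r_p}(p)$.

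By Lemma \ref{L:meet} we can choose $E$ in the closures of both $\C^-$ and $\C^+$. Take negative sets $E_k\to E$. After passing to a subsequence, $\mu_{E_k}$ converges weakly to a measure $\mu$ on $M$. Then $\mu\ge\mu_E$ and $\mu(M)=\lim P(E_k)\le w$.

\claim{1}{Let $p\in M$ and $K=\oB_{r_p}(p)$. If $F\in\C$ agrees with $E$ outside $K$ and $\mu_F(K)<\mu(K)$, then $F$ is negative.}
By the coarea formula,
\[ \int_{r_p}^{2r_p}\mH^n\big(S_\rho(p)\cap(F\sd E_k)\big)\,d\rho\le C\Vol(E\sd E_k)\to0. \]
So along a subsequence there is $\rho\in(r_p,2r_p)$ at which the integrand tends to zero and (P3) holds for every pair $F,E_k$. Put $B=B_\rho(p)$ and
\[ F_k=(F\cap B)\cup(E_k\setminus B). \]
Then $F_k\to F$. Since $M\setminus B$ is compact, and $\mu_F=\mu_E\le\mu$ outside $K$,
\[ \limsup_kP(F_k)\le\mu_F(B)+\mu(M\setminus B)\le\mu_F(K)+\mu(M\setminus K)<\mu(M)\le w. \]
The set $F_k$ agrees with $E_k$ outside $B_{2r_p}(p)$, so it is negative for large $k$. By \eqref{E:closed}, $F$ is negative.

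\claim{2}{$P(E)=w$.}
We have $P(E)\le w$. Suppose that $P(E)<w$. If $\mu=\mu_E$, then $P(E_k)\to P(E)$, and $E$ is negative by \eqref{E:closed}. If $\mu\ne\mu_E$, take $p\in\spt(\mu-\mu_E)$ and $F=E$ in Claim 1. Again $E$ is negative. The same reasoning, applied to positive sets converging to $E$, shows that $E$ is positive. This is a contradiction.

\claim{3}{$E$ is locally minimizing in $M$.}
Suppose that $F$ agrees with $E$ outside $K=\oB_{r_p}(p)$ and that $P(F)<P(E)$. Then $\mu_F(K)<\mu_E(K)\le\mu(K)$, so $F$ is negative by Claim 1. Using positive sets converging to $E$, we find in the same way that $F$ is positive. This is a contradiction.

\medskip
Claims 2 and 3 give (I), contrary to our assumption.
\end{proof}

\subsection{Minimizing over pairs}

\begin{proposition}
\label{P:pairs}
Alternative \textup{(II)} holds at every switch point $p$.
\end{proposition}

\begin{proof}
We write $B_r$ for $B_r(p)$.

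\step{1}{Construction of $\Si_r$.}
Fix a small $r>0$ and put $U=M\setminus\oB_r$. Since $p$ is a switch point, there is $c<w$ for which
\[ \mathcal P=\big\{(E^-,E^+)\in\C_c^-\times\C_c^+:\ E^-\cap U=E^+\cap U\big\} \]
is nonempty. This set is compact, so $P(E^-)+P(E^+)$ attains its minimum on it. Let $(E^-,E^+)$ be a minimizing pair. Let $\delta>0$ be the distance between the disjoint compact sets $\C_c^-$ and $\C_c^+$. We claim that
\begin{equation}
\label{E:locmin}
P(F)\ge P(E^-)
\end{equation}
whenever $F$ agrees with $E^-$ outside a compact subset of $U$ and $\Vol(F\sd E^-)<\delta$.

Suppose that such an $F$ has $P(F)<P(E^-)$. Make the same change to $E^+$, that is, put $G=(F\cap U)\cup(E^+\setminus U)$. By (P2),
\[ P(G)-P(E^+)=P(F)-P(E^-)<0. \]
So $F$ and $G$ lie in $\C_c$. They are at distance less than $\delta$ from $E^-$ and $E^+$ respectively, so $F\in\C_c^-$ and $G\in\C_c^+$. Thus $(F,G)\in\mathcal P$, which contradicts minimality and proves \eqref{E:locmin}.

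By \eqref{E:locmin}, $E^-$ is locally minimizing in $U$. By Theorem \ref{T:minimizers},
\[ \Si_r=U\cap\spt\mu_{E^-} \]
is a two-sided free boundary minimal hypersurface in $U$, of area at most $c$. It meets $\partial M$ only along its boundary. So for $f\in C_c^\infty(\Si_r)$, the field $f\nu$ extends to a vector field which is compactly supported in $U$ and tangent to $\partial M$. For short times, \eqref{E:locmin} applies to the images of $E^-$ under the flow of this field. The second variation formula then gives \eqref{E:stable}, so $\Si_r$ is stable.

\step{2}{$\Si_r$ does not shrink to $p$.}
In the coordinates at $p$, for $0<s\le1$ and every vector $v$,
\[ \frac{d}{ds}\big(s^2g_{sx}(v,v)\big)\ge s\,(2-C|x|)\,g_{sx}(v,v). \]
Hence there is $r_0>0$ such that the maps $x\mapsto sx$, $0<s\le1$, do not increase lengths on $\oB_{r_0}$. If $F\in\C_c$ is contained in $B_{r_0}$, the sets $sF$ therefore form a path in $\C_c$ from $F$ to $\emptyset$. Their complements form a path in $\C_c$ from $M\setminus F$ to $M$. So $F$ is negative and $M\setminus F$ is positive.

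Now let $r<r_0$, and suppose that $\Si_r$ misses the connected open set $M\setminus\oB_{r_0}$. By (P2), the functions $1_{E^-}$ and $1_{E^+}$ are equal to the same constant there. If the constant is $0$, then $E^+\subset B_{r_0}$ is negative. If it is $1$, then $M\setminus E^-\subset B_{r_0}$, so $E^-$ is positive. Both conclusions are false.
\end{proof}

Lemma \ref{L:level} and Propositions \ref{P:switch} and \ref{P:pairs} prove Theorem \ref{T:alternative}.

\section{Regularity at the switch point}
\label{S:regularity}

In case (II) the hypersurfaces $\Si_r$ have a limit which is smooth away from $p$. In this section we show that it is also smooth at $p$, and deduce the main theorem. The assumption $n\ge2$ is essential here, since two crossing geodesics are stable away from the crossing point if they are short.

\subsection{Removable singularities}

\begin{theorem}[Removable singularity]
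\label{T:remove}
Let $p\in M$, and let $\Si$ be a stable free boundary minimal hypersurface in $M\setminus\{p\}$ with finite area. Then $\overline\Si$ is a free boundary minimal hypersurface in $M$.
\end{theorem}

\begin{proof}
We may assume that $p\in\overline\Si$. We use the coordinates at $p$, and write $r=|x|$ and $B_\rho=B_\rho(p)$.

\step{1}{Blow-up limits are flat.}
By Lemma \ref{L:mono}, $\mH^n(\Si\cap B_\rho)\le C\rho^n$, and $r^{-n}|\nabla^\perp r|^2$ is integrable on $\Si$ near $p$. Let $\rho_j\to0$. By Theorem \ref{T:compact}, a subsequence of $\rho_j^{-1}\Si$ converges smoothly to a stable free boundary minimal hypersurface $\Pi$ in Euclidean $H\setminus\{0\}$.

The integral of $r^{-n}|\nabla^\perp r|^2$ is scale invariant, so $\nabla^\perp r=0$ on $\Pi$. Thus the position vector is tangent to $\Pi$ and to $\partial\Pi$, and $\Pi$ is invariant under dilations. By Lemma \ref{L:reflection}, the closure of each component of $\Pi$ is a hyperplane through $0$, or a half-hyperplane through $0$ orthogonal to $\partial H$. Since $n\ge2$, any two such subsets of $H$ meet away from $0$. As $\Pi$ is embedded, it has at most one component.

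\step{2}{Decomposition into sheets.}
Applying Step 1 with $\rho_j=|x_j|$, we see that $|\nabla^\perp r|(x_j)\to0$ whenever $x_j\in\Si$ tends to $p$. So $\nabla^\Si r\ne0$ on $\Si\cap\oB_{\rho_0}$ for some $\rho_0>0$. This vector field is tangent to $\partial\Si$, because $\partial_tr=0$ on $\partial H$. Its normalized flow gives a diffeomorphism
\begin{equation}
\label{E:product}
\Si\cap B_{\rho_0}\cong L\times(0,\rho_0),
\end{equation}
under which $r$ is the second coordinate. Here $L$ is a nonempty compact manifold, possibly with boundary. So $\Si\cap B_{\rho_0}$ has finitely many components $\Si^1,\dots,\Si^\ell$, and each meets every sphere $S_\rho(p)$, $\rho<\rho_0$, in a nonempty connected set.

Fix one sequence $\rho_j$ with a limit $\Pi$ as in Step 1. By \eqref{E:product}, $\Pi$ is nonempty. Over $\Pi\cap\{1/2<r<2\}$, the local graphs that make up $\rho_j^{-1}\Si$ can be ordered by their height above $\Pi$. They therefore fit together into disjoint connected graphs over this whole region. Each $\rho_j^{-1}\Si^i$ contains exactly one of them, since its intersection with the unit sphere is nonempty and connected. Hence $\rho_j^{-1}\Si^i$ converges to $\Pi$ with multiplicity one. The density of $\Si^i$ at $p$ exists by Lemma \ref{L:mono}, and the bound $\mH^n(\Si\cap B_\rho)\le C\rho^n$ shows that it equals
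\[ \theta=\omega_n^{-1}\mH^n(\Pi\cap\{r<1\})\in\{1,\tfrac12\}. \]

\step{3}{Each sheet extends smoothly across $p$.}
Embed $\tM$ isometrically in some $\R^N$. The mean curvature vector of $\Si^i$ in $\R^N$ is bounded. Cutting off a vector field in $B_\epsilon$ changes the first variation formula by $O(\epsilon^{n-1})$, which tends to zero. So \eqref{E:first} holds on $\Si^i$ for every $X$ which is supported near $p$ and is orthogonal to the conormal along $\partial\Si^i$.

Suppose that $\overline\Pi$ is a hyperplane, so that $\theta=1$. Then $L$ has no boundary, and $\partial\Si^i=\emptyset$ by \eqref{E:product}. Theorem \ref{T:Allard}(a) applies, whether or not $p\in\partial M$.

Suppose that $\overline\Pi$ is a half-hyperplane, so that $\theta=1/2$. Then $L$ has boundary, so every blow-up limit is a half-hyperplane. Hence $\Si$ is transverse to $\partial M$ near $p$. Let $\pi$ be the nearest point projection from a tubular neighborhood of $\tM$ onto $\tM$, and put $\Gamma=\pi^{-1}(\partial M)$. This is a smooth hypersurface of $\R^N$ with $M$ on one side, and the conormal of $\Si^i$ is normal to $\Gamma$. So Theorem \ref{T:Allard}(b) applies.

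In both cases, $\Si^i\cup\{p\}$ is near $p$ the graph of a $C^{1,\alpha}$ function $u_i$ over a disk or half-disk in $\overline\Pi$, with $u_i(0)=0$ and $Du_i(0)=0$. This function is a weak solution of the minimal surface equation of $g$, with the natural boundary condition in the case of a half-disk. By elliptic regularity it is smooth, up to the boundary in that case.

\step{4}{There is only one sheet.}
Suppose that $\ell\ge2$. Then $u_1-u_2$ has no zero in the punctured disk or half-disk. This set is connected, so $u_1-u_2$ has a strict sign there. But $u_1-u_2$ solves a linear elliptic equation and vanishes at $0$ together with its gradient. This contradicts the strong maximum principle for a disk, and Hopf's boundary lemma for a half-disk. So $\ell=1$, and the theorem follows from Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Apply Theorem \ref{T:alternative}. In case (I), Theorem \ref{T:minimizers} shows that $\spt\mu_E$ is a free boundary minimal hypersurface in $M$, of area $P(E)\in(0,w]$.

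In case (II), Theorem \ref{T:compact} gives a sequence $r_j\to0$ such that $\Si_{r_j}$ converges smoothly to a stable free boundary minimal hypersurface $\Si$ in $M\setminus\{p\}$, of area at most $w$. It is nonempty, because every $\Si_{r_j}$ meets the compact set $M\setminus B_{r_0}(p)$. By Theorem \ref{T:remove}, $\overline\Si$ is a free boundary minimal hypersurface in $M$. \qed

\appendix

\section{Proof of Lemma \ref{L:mono}}

The vector field $X=x-a$ is tangent to $\partial H$ in $\{r<R\}$. It satisfies $\Div_\Si X=n+O(r)$ and $X=r\nabla r+O(r^2)$, and we have $|\nabla r|=1+O(r)$. Hence
\[ \langle\nabla^\Si r,X\rangle\le r\big(1+Cr-|\nabla^\perp r|^2\big). \]
Let $0\le\psi\in C_c^\infty(0,R)$ and $\varphi(s)=\int_s^R\psi$. Then $\int_\Si\Div_\Si(\varphi(r)X)=0$. Indeed, the boundary term vanishes by orthogonality, and cutting off in $\{r<\epsilon\}$ causes an error of at most $Cm(\epsilon)$, which tends to zero. Put $I(\rho)=\int_{\Si\cap\{r<\rho\}}|\nabla^\perp r|^2$. Since $\psi$ is arbitrary, we obtain
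\[ (n-C\rho)\,m\le\rho(1+C\rho)\,m'-\rho\,I' \]
in the sense of distributions on $(0,R)$. With $\Lambda=(n+1)C$ this gives
\[ \big(e^{\Lambda\rho}\rho^{-n}m\big)'\ge\frac{e^{\Lambda\rho}}{1+C\rho}\,\rho^{-n}I'\ge\rho^{-n}I', \]
and the lemma follows by integration. \qed

\section{Proof of Theorem \ref{T:compact}}
\label{A:compactness}

The statement for $M$ follows from the one for $H$ by a covering and diagonal argument. Write $A_j$ for the second fundamental form of $\Si_j$.

\step{1}{The theorem holds if $|A_j|$ is uniformly bounded on compact sets.}
Since $g_j$ is adapted, $\partial_t$ is tangent to $\Si_j$ along $\partial\Si_j$. Joining $\Si_j$ to its mirror image along $\partial\Si_j$ therefore gives a $C^2$ hypersurface without boundary, properly immersed in the doubled open set. If $H=\R^{n+1}$, we just take $\Si_j$. The Euclidean curvature and area of these hypersurfaces are locally uniformly bounded. So over any compact set they are covered by a bounded number of graphs of uniform size and bounded $C^2$ norm, and we can arrange that the concentric graphs of half the size still cover. After passing to a subsequence, these graphs converge in $C^1$. Let $\Si\subset U$ be the set of limit points of the $\Si_j$.

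Fix $q\in\Si$, and consider a limit graph through $q$. There are two cases.
\begin{itemize}
\item[(a)] Either $q\notin\partial H$, or the limit is tangent to $\partial H$ at $q$. Near $q$ the approximating graphs then avoid $\partial\Si_j$. After a reflection if necessary, they lie in $\Si_j$.
\item[(b)] The limit crosses $\partial H$ transversally at $q$. Near $q$ the approximating graphs then do the same. They cross along $\partial\Si_j$, since the other points of $\Si_j\cap\partial H$ are points of tangency. So they are symmetric near $q$, and their upper halves lie in $\Si_j$. These halves are graphs over a half-disk orthogonal to $\partial H$, with the Neumann condition $\partial_tu=0$.
\end{itemize}
Thus near $q$, $\Si_j$ is a union of boundedly many minimal graphs over disks or half-disks. By the Schauder estimates they converge in $C^\infty$.

Suppose that two of the limits had different tangent planes at $q$. Then for large $j$ the approximating graphs would meet transversally near $q$. They would do so at a point of $H$, since those in (a) lie in $H$ and those in (b) are symmetric. This is impossible, because $\Si_j$ is embedded. So all the limits have the same tangent plane at $q$. In particular they all fall under the same case, and we can write all the graphs over one disk or half-disk.

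By embeddedness, two such graphs in $\Si_j$ are equal or disjoint. Their limits are therefore ordered, and they are tangent at $q$. By the strong maximum principle or Hopf's lemma, the limits coincide near $q$. Hence $\Si$ is a free boundary minimal hypersurface. Along a further subsequence the number of distinct graphs is locally independent of $j$, so the convergence is smooth.

To prove stability, let $f\in C_c^\infty(\Si)$ be supported in one component. Extend it to a function with compact support in $U$ which vanishes near the other components. Passing to the limit in \eqref{E:stable} for $\Si_j$ and dividing by the multiplicity gives \eqref{E:stable} for $f$. Summing over components gives the general case.

\step{2}{$|A_j|$ is uniformly bounded on compact sets.}
In this step $B_\rho(a)=\{x\in H:|x-a|<\rho\}$. For $a$ in a compact subset of $U$, small $\rho$ and large $j$, Lemma \ref{L:mono} gives a uniform bound
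\begin{equation}
\label{E:growth}
\mH^n\big(\Si_j\cap B_\rho(a)\big)\le C\rho^n.
\end{equation}
When $a$ is near $\partial H$ but not on it, we use the lemma at $a$ up to the radius at which the ball reaches $\partial H$. From there on we enclose the ball in one of comparable radius centered on $\partial H$.

Suppose that the assertion fails. Then there is a ball with $\oB_{R}(q)\subset U$ such that, along a subsequence, the supremum of $|A_j|$ over $\Si_j\cap B_{R/2}(q)$ tends to infinity. Let $x_j$ maximize $(R-|x-q|)\,|A_j|(x)$ on $\Si_j\cap\oB_R(q)$, and put
\[ \lambda_j=|A_j|(x_j),\qquad d_j=\tfrac12\big(R-|x_j-q|\big). \]
Then $\lambda_jd_j\to\infty$, and $|A_j|\le2\lambda_j$ on $\Si_j\cap B_{d_j}(x_j)$.

Along a subsequence, $\lambda_j\dist(x_j,\partial H)$ either tends to infinity or stays bounded. Let $a_j$ be $x_j$ in the first case, and the projection of $x_j$ to $\partial H$ in the second. Rescale by $x\mapsto\lambda_j(x-a_j)$. The images of $B_{d_j}(x_j)$ exhaust $\R^{n+1}$ or the half-space. The rescaled metrics are adapted and converge to a constant metric, which becomes Euclidean after a linear change of coordinates.

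By Step 1 and \eqref{E:growth}, a subsequence of the rescaled hypersurfaces converges smoothly to a stable free boundary minimal hypersurface with Euclidean area growth. The limit has a point where $|A|=1$. This contradicts Lemma \ref{L:reflection}, applied to the component through that point. \qed

\end{document}
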